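\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref,enumitem}
\usepackage{cite}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Plasticity of the unit sphere of $Z\oplus_p\mathbb R$]{Plasticity of the unit sphere of $Z\oplus_p\mathbb R$ for every real Banach space $Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $Z$ be any real Banach space and let $1\leq p\leq\infty$. We show that every non-expansive mapping of the unit sphere of $Z\oplus_p\mathbb R$ onto itself extends to a linear isometry. Thus the question of Kadets whether unit spheres are plastic has a positive answer for every space once one dimension is added, and every real Banach space has an equivalent norm with a plastic unit sphere.
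The proof recovers the direct sum decomposition from the distances to two antipodal points and then applies a theorem of Kurik.
We also show that, for a generic equivalent norm on a separable Banach space, the only non-expansive surjections of the unit sphere are $\id$ and $-\id$.
\end{abstract}

\maketitle

\section{Introduction}
A mapping is \emph{non-expansive} if it increases no distance. A metric space is \emph{plastic} \cite{NPW} if its only non-expansive bijections onto itself are isometries. All Banach spaces below are real, and $B_X$ and $S_X$ denote the closed unit ball and the unit sphere of $X$, with the metric given by the norm.

Cascales, Kadets, Orihuela, and Wingler \cite{CKOW} asked whether $B_X$ is always plastic. Many positive results followed, among them the theorem of Haller and Leo \cite{HL} for $\ell_\infty$. Recently, however, Colbrook and Sadeghi \cite{CS} showed that the unit ball of $c_0(\mathbb N,\ell_1)\oplus_\infty c_0$ is not plastic.

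This leaves the problem of Kadets, recorded in \cite{Zav}: is $S_X$ plastic for every Banach space $X$? It is a one-sided counterpart of Tingley's problem on surjective isometries between unit spheres, which was solved in \cite{Tingley}. Positive answers have so far been obtained for particular spaces. Ding \cite{Ding} treated Hilbert spaces and Tan \cite{Tan} spaces of $\mathcal L^\infty(\Gamma)$-type. Levchenko and Zavarzina \cite{LZ} proved plasticity of the spheres of $\ell_1$, $\ell_\infty$, $c$, and Hilbert spaces, and Zavarzina \cite{Zav} added $c_0$.

Our argument relies on the following theorem of Kurik \cite[Theorem~1]{Kurik}: if $Z$ and $W$ are Banach spaces and $F\colon B_Z\to B_W$ is a non-expansive mapping with $F(S_Z)\subset S_W\subset F(B_Z)$, then $F$ is the restriction of a linear isometry of $Z$ onto $W$. The solution of Tingley's problem is not used.

We show that adding one dimension to an arbitrary Banach space makes its sphere plastic.

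\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be Banach spaces and let $f\colon S_X\to S_Y$ be a non-expansive surjection. Assume that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X=Z\oplus_p\mathbb R$ for some Banach space $Z$ and some $1<p\leq\infty$, or
\item $Y=W\oplus_1\mathbb R$ for some Banach space $W$.
\end{enumerate}
Then $f$ is the restriction of a linear isometry of $X$ onto $Y$. In particular, the unit sphere of $Z\oplus_p\mathbb R$ is plastic for every Banach space $Z$ and every $1\leq p\leq\infty$.
\end{theorem}

Taking for $Z$ a closed hyperplane of a given space, we obtain a positive answer to the isomorphic version of Kadets' problem.

\begin{corollary}\label{cor:renorming}
Every Banach space has an equivalent norm whose unit sphere is plastic.
\end{corollary}

Each of the spaces in \cite{Ding,Tan,LZ,Zav} mentioned above has the form $Z\oplus_p\mathbb R$. So do the spaces of real Lipschitz functions, H\"older functions, and functions of bounded variation, when the norm is an $\ell_p$-combination of the usual seminorm and the value at a base point. The space of Colbrook and Sadeghi is also of this form. Hence its unit sphere is plastic although its unit ball is not.

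The proof of Theorem~\ref{thm:main} begins with the points $\pm e$, where $e=(0,1)$. In $Z\oplus_p\mathbb R$, the distances from a unit vector to $e$ and to $-e$ depend only on its last coordinate. In case (a), this yields two upper estimates for every unit vector of $Y$. We show that these estimates alone force $Y$ to split as $W\oplus_p\mathbb R$; for $p<\infty$ this is done by a minimum principle in each plane through $f(e)$. In case (b), we carry the decomposition in the opposite direction, from $Y$ to $X$. Once both spaces split, the upper and lower parts of $S_X$ are graphs over $B_Z$. On each of them $f$ induces a mapping of $B_Z$ onto $B_W$, and Kurik's theorem applies.

In the last section, we show that much more than Corollary~\ref{cor:renorming} holds in a separable space: the norms with a plastic sphere form a residual set. Kadets' problem for an arbitrary given norm remains open.

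\section{Proof of the main theorem}

Let $f\colon S_X\to S_Y$ be a non-expansive surjection. The case $\dim X\leq 1$ is trivial. Otherwise $S_X$ is connected, and hence so is $S_Y$. We may therefore assume that both spaces have dimension at least two. Kurik's theorem has the following consequence.

\begin{lemma}\label{lem:levels}
Let $1\leq p<\infty$, $X=Z\oplus_p\mathbb R$, and $Y=W\oplus_p\mathbb R$. If $f$ preserves the last coordinate, then $f$ is the restriction of a linear isometry of $X$ onto $Y$.
\end{lemma}

\begin{proof}
For $z\in B_Z$, put $t(z)=(1-\|z\|^p)^{1/p}$, and define $F_\pm\colon B_Z\to B_W$ by
\[
f(z,\pm t(z))=(F_\pm(z),\pm t(z)).
\]
Both mappings preserve norms, and they are surjective because $f$ is. They are non-expansive, since
\[
\|F_\pm(z)-F_\pm(z')\|^p+|t(z)-t(z')|^p\leq\|z-z'\|^p+|t(z)-t(z')|^p.
\]
By Kurik's theorem, $F_+$ and $F_-$ extend to linear isometries of $Z$ onto $W$. These agree on $S_Z$, so they are one and the same isometry $T$, and $f(z,t)=(Tz,t)$ on $S_X$.
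\end{proof}

\subsection*{Case (a) with $1<p<\infty$}
Put
\[
A(t)=1-|t|^p+(1+t)^p,\qquad -1\leq t\leq 1.
\]
The derivative $A'(t)=p\bigl((1+t)^{p-1}-|t|^{p-1}\sgn t\bigr)$ is continuous and strictly positive on $[-1,1]$. Fix constants with $0<\kappa_0\leq A'\leq\kappa_1$. For $x=(z,\tau)\in S_X$ and $e=(0,1)$, we have
\begin{equation}\label{eq:profile}
\|x+e\|^p=A(\tau),\qquad \|x-e\|^p=A(-\tau).
\end{equation}

Let $u=f(e)$. If $f(x)=-u$, then $\|x-e\|^p=2^p=A(1)$, so $x=-e$ by \eqref{eq:profile}. Since $f$ is onto, it follows that $f(-e)=-u$, and that $Y$ and $u$ satisfy the hypothesis of the next lemma. For $p=2$, this hypothesis implies $\|y+u\|^2+\|y-u\|^2\leq 4$, which is the inequality in Schoenberg's characterisation of inner product spaces \cite{Schoenberg} with one of the two vectors fixed.

\begin{lemma}\label{lem:split}
Let $u\in S_Y$, and suppose that for every $y\in S_Y$ there is $\tau\in[-1,1]$ such that
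\[
\|y+u\|^p\leq A(\tau)\quad\text{and}\quad\|y-u\|^p\leq A(-\tau).
\]
Let $\psi\in S_{Y^*}$ satisfy $\psi(u)=1$. Then $\|w+su\|^p=\|w\|^p+|s|^p$ for all $w\in\ker\psi$ and $s\in\mathbb R$.
\end{lemma}

\begin{proof}
Fix $0\neq w\in\ker\psi$, and put
\[
n(s)=\|w+su\|,\qquad k(s)=n(s)^p-|s|^p,\qquad \mu=\inf_{s\in\mathbb R}k(s).
\]
Then $n(s)>0$ and $|s|\leq n(s)\leq |s|+\|w\|$, so $\mu\geq 0$. We have to show that $k$ is constant.

We first prove that, with $C=1+\kappa_1/\kappa_0$,
\begin{equation}\label{eq:harnack}
k(s\pm n(s))-\mu\leq C\,(k(s)-\mu)\qquad\text{for every }s\in\mathbb R.
\end{equation}
Fix $s$, and write $n=n(s)$, $t=s/n$, and $y=(w+su)/n$. Since $1-|t|^p=k(s)/n^p$, we have
\[
\|y\pm u\|^p=(1\pm t)^p+\frac{k(s\pm n)}{n^p}=A(\pm t)+\frac{k(s\pm n)-k(s)}{n^p}.
\]
The hypothesis therefore gives a number $\tau$ with
\begin{align*}
k(s+n)-k(s)&\leq n^p\bigl(A(\tau)-A(t)\bigr),\\
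k(s-n)-k(s)&\leq n^p\bigl(A(-\tau)-A(-t)\bigr).
\end{align*}
Suppose that $\tau\geq t$. The second inequality yields
\[
0\leq\kappa_0n^p(\tau-t)\leq k(s)-k(s-n)\leq k(s)-\mu,
\]
and then the first yields $k(s+n)-k(s)\leq(\kappa_1/\kappa_0)(k(s)-\mu)$. This proves \eqref{eq:harnack} for both signs. If $\tau\leq t$, the two inequalities exchange roles.

For every $s$, one of the numbers $s\pm n(s)$ lies in $[-\|w\|,\|w\|]$. By \eqref{eq:harnack}, the infimum of $k$ over this compact interval is $\mu$. Hence the closed set $L=\{s:k(s)=\mu\}$ is non-empty. Again by \eqref{eq:harnack}, $s\in L$ implies $s\pm n(s)\in L$. If $\mu=0$, then $n(s)=|s|$ on $L$, and so $0\in L$. This is impossible, because $k(0)=\|w\|^p$. Thus $\mu>0$, and after replacing $w$ by $\mu^{-1/p}w$ we may assume that $\mu=1$.

Put
\[
\rho(s)=(1+|s|^p)^{1/p},\qquad \sigma_\pm(s)=s\pm\rho(s).
\]
Since $n=\rho$ on $L$, both $\sigma_+$ and $\sigma_-$ map $L$ into itself. We have $|\rho'|<1$, and $\rho(s)-|s|\to0$ as $|s|\to\infty$. Therefore $\sigma_+$ and $\sigma_-$ are increasing bijections of $\mathbb R$ onto $(0,\infty)$ and $(-\infty,0)$, respectively. The set $L$ is unbounded above, because $\sigma_+(s)\geq s+1$. As $\sigma_-(s)\to0$ for $s\to\infty$, it follows that $0\in L$.

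The function $\rho$ is strictly convex, whence
\[
\rho(\sigma_\pm(s))>\rho(s)\pm\rho'(s)\rho(s)=\rho(s)\,\sigma_\pm'(s).
\]
Consequently, $\sigma_+$ and $\sigma_-$ strictly decrease all non-zero distances in the metric
\[
d(s,s')=\Bigl|\int_s^{s'}\frac{dr}{\rho(r)}\Bigr|.
\]
Let $\delta(s)$ be the $d$-distance from $s$ to $L$. It is attained, so $\delta(\sigma_\pm(s))\leq\delta(s)$, with strict inequality if $s\notin L$. Every $r$ with $|r|>1$ equals $\sigma_+(s)$ or $\sigma_-(s)$ for some $s$ with $|s|\leq|r|-1$. Thus the supremum of the continuous function $\delta$ over $\mathbb R$ is attained at some $r_0\in[-1,1]$. Suppose that $\delta(r_0)>0$. Then $r_0\neq0$, so $r_0$ equals $\sigma_+(s)$ or $\sigma_-(s)$ for some $s$, which cannot belong to $L$. This gives $\delta(s)>\delta(r_0)$, a contradiction. Hence $L=\mathbb R$.
\end{proof}

By Lemma~\ref{lem:split}, we may identify $Y$ with $W\oplus_p\mathbb R$ in such a way that $u=(0,1)$. If $f(z,\tau)=(w,t)$, then \eqref{eq:profile}, applied in both spaces, gives $A(t)\leq A(\tau)$ and $A(-t)\leq A(-\tau)$. Hence $t=\tau$, and Lemma~\ref{lem:levels} completes this case.

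\subsection*{Case (a) with $p=\infty$}
Here the sphere has a cylindrical part, for which we need one more lemma. It is a version of \cite[Lemma~2]{Kurik} for mappings defined only on the sphere. The proof follows Kurik's idea and uses an iteration argument that goes back to Ishikawa \cite{Ishikawa}.

\begin{lemma}\label{lem:face}
Let $Z$ be a Banach space, and let $h\colon S_Z\to S_Z$ be a non-expansive mapping such that $\|z+h(z)\|=2$ for every $z\in S_Z$. Then $h=\id$.
\end{lemma}

\begin{proof}
Extend $h$ to $Z$ by positive homogeneity. The extension is $3$-Lipschitz, because for $z,z'\in S_Z$ and $0\leq s\leq t$,
\[
\|sh(z)-th(z')\|\leq s\|z-z'\|+(t-s)\leq\|sz-tz'\|+2(t-s)\leq3\|sz-tz'\|.
\]
Put $H=\frac45\id+\frac15h$. By the hypothesis, $H$ preserves norms. It is surjective, since $z\mapsto\frac54y-\frac14h(z)$ is a strict contraction of $Z$ for every $y\in Z$. Thus $H$ restricts to a non-expansive mapping of $S_Z$ onto itself.

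Fix $z_0\in S_Z$, choose $z_1,z_2,\ldots\in S_Z$ with $H(z_{j+1})=z_j$, and put $v_j=h(z_j)-z_j$. Then $z_j-z_{j+1}=\frac15v_{j+1}$ and $H(z_j)-H(z_{j+1})=\frac15v_j$. Hence the sequence $(\|v_j\|)$ is non-decreasing; let $r\leq2$ be its limit. We have
\[
\bigl\|v_j-\tfrac45v_{j+1}\bigr\|=\|h(z_j)-h(z_{j+1})\|\leq\tfrac r5,
\]
and so $r-\varphi(v_{j+1})\leq\frac54(r-\varphi(v_j))$ for every $\varphi\in S_{Z^*}$ and every $j$. Choosing $\varphi$ with $\varphi(v_j)=\|v_j\|$, we get, for every $N\in\mathbb N$,
\[
2\geq\varphi(z_j-z_{j+N})=\frac15\sum_{i=1}^N\varphi(v_{j+i})\geq\frac N5\Bigl(r-\bigl(\tfrac54\bigr)^N(r-\|v_j\|)\Bigr).
\]
Letting $j\to\infty$ gives $Nr\leq10$ for every $N$. Thus $r=0$ and $h(z_0)=z_0$.
\end{proof}

We start with a covering argument of the kind used in \cite{HL,LZ}. Put $u=f(e)$ and $u'=f(-e)$. Every point of $S_X$ is within distance $1$ of $e$ or of $-e$, so every point of $S_Y$ is within distance $1$ of $u$ or of $u'$. Suppose that $u'\neq-u$. Then some norm-one functional on the span of $u$ and $u'$ is negative at both points. A unit vector at which it takes the value $1$ is at distance greater than $1$ from both, which is impossible. Hence $u'=-u$.

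Choose $\psi\in S_{Y^*}$ with $\psi(u)=1$, put $W=\ker\psi$, and let $w\in S_W$. For $s>0$, the unit vector $y=(w+su)/\|w+su\|$ satisfies $\psi(y+u)>1$, and therefore $\|y-u\|\leq1$. Letting $s\to0$, we get $\|w-u\|\leq1$. Replacing $w$ by $-w$, we also get $\|w+u\|\leq1$. The convex function $s\mapsto\|w+su\|$ is thus equal to $1$ on $[-1,1]$. Being $1$-Lipschitz and at least $|s|$, it equals $\max\{1,|s|\}$ everywhere. So we may identify $Y$ with $W\oplus_\infty\mathbb R$ and $u$ with $(0,1)$.

Let $f(z,\tau)=(w,t)$. Comparing distances to $\pm e$ and $\pm u$, we find that
\[
\max\{\|w\|,1\pm t\}\leq\max\{\|z\|,1\pm\tau\}.
\]
In particular, $t$ lies between $0$ and $\tau$. We draw three conclusions:
\begin{align*}
&|t|=1\implies\tau=t,\\
&|\tau|=1\implies t=\tau,\\
&\|z\|=1\implies\|w\|=1.
\end{align*}
The first is immediate. The second holds for $\|z\|<1$, because then $\|w\|\leq\|z\|<1$, and it extends to $\|z\|=1$ by continuity. The third holds for $|\tau|<1$, because then $|t|<1$, and it extends to $|\tau|=1$ by continuity. Therefore $f(z,\pm1)=(T_\pm z,\pm1)$, where $T_\pm$ are non-expansive mappings of $B_Z$ onto $B_W$ that send $S_Z$ into $S_W$. By Kurik's theorem, they extend to linear isometries of $Z$ onto $W$.

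Now fix $0<\tau<1$. Let $z\in S_Z$ and $f(z,\tau)=(w,t)$. The distance from $(z,\tau)$ to $(\tau z,1)$ is $1-\tau$. Hence $t\geq\tau$, so that $t=\tau$, and $\|w-\tau T_+z\|\leq1-\tau$. By the last inequality, a norm-one functional that takes the value $1$ at $w$ also takes the value $1$ at $T_+z$. Thus Lemma~\ref{lem:face} applies to the mapping $z\mapsto T_+^{-1}w$, and we get $f(z,\tau)=(T_+z,\tau)$. In the same way, $f(z,\tau)=(T_-z,\tau)$ for $-1<\tau<0$. Letting $\tau\to0$ shows that $T_+=T_-$, which completes this case.

\subsection*{Case (b)}
Now $e=(0,1)$ is a point of $Y=W\oplus_1\mathbb R$. Choose $a,a'\in S_X$ with $f(a)=e$ and $f(a')=-e$. As in the treatment of $\ell_1$ in \cite{LZ}, we observe that every point of $S_Y$ is at distance $2$ from $e$ or from $-e$. Hence every point of $S_X$ is at distance $2$ from $a$ or from $a'$.

Let $E$ be a finite-dimensional subspace of $X$ containing $a$ and $a'$. Let $x$ be a smooth point of $S_E$, and let $\varphi\in S_{E^*}$ be its unique norming functional. If $\|x-a\|=2$, then a functional norming $x-a$ also norms $x$, so $\varphi(a)=-1$; the same holds for $a'$. Hence one of $\varphi(a)$ and $\varphi(a')$ equals $-1$. Applying this to $-x$, we see that the other equals $1$. The smooth points are dense in $S_E$, so such functionals $\varphi$ determine the norm of $E$. It follows that $a'=-a$ and, by the Hahn--Banach theorem, that
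\[
\|x\|=\sup_{\varphi\in K}|\varphi(x)|\quad\text{for all }x\in X,\qquad\text{where }K=\{\varphi\in B_{X^*}:\varphi(a)=1\}.
\]
For $x\in X$, put
\[
M(x)=\sup_{\varphi\in K}\varphi(x),\qquad m(x)=\inf_{\varphi\in K}\varphi(x),\qquad c=\frac{M+m}2,\qquad r=\frac{M-m}2.
\]
The functions $M$ and $m$ are $1$-Lipschitz, and adding $sa$ to $x$ adds $s$ to both. Moreover, $c(sx)=sc(x)$ for all $s\in\mathbb R$, and
\[
\|x\|=\max\{M(x),-m(x)\}=r(x)+|c(x)|.
\]

We claim that if $x\in S_X$ and $f(x)=(w,t)$, then
\begin{equation}\label{eq:maxmin}
t+\|w\|=M(x)\quad\text{and}\quad t-\|w\|=m(x).
\end{equation}
Comparing distances to $\pm a$ and $\pm e$ gives $t+\|w\|\leq M(x)$ and $t-\|w\|\geq m(x)$. Since $\|w\|+|t|=1$, it follows that $t+\|w\|=1$ whenever $m(x)>-1$. By continuity, the same is true whenever $M(x)=1$, as $x$ is then a limit of the unit vectors $(1-s)x+sa$ with $0<s<1$. Symmetrically, $t-\|w\|=-1$ whenever $m(x)=-1$.

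Now suppose that $M(x)=1$ and $x\neq a$, and put $x'=a+(x-a)/r(x)$. Then $M(x')=1$, $m(x')=-1$, and $\|x-x'\|=1+m(x)$. The function $(w,t)\mapsto t-\|w\|$ is $1$-Lipschitz on $Y$ and equals $-1$ at $f(x')$. Hence its value at $f(x)$ is at most $m(x)$, and \eqref{eq:maxmin} follows. The case $m(x)=-1$, $x\neq-a$ is symmetric, and the cases $x=\pm a$ are clear.

We next show that $c$ is linear. The device of testing a sum of images against a preimage of the opposite direction is taken from \cite[Section~4]{Kurik}. Let $\xi_1,\xi_2,\xi_3\in B_X$ satisfy $\xi_1+\xi_2+\xi_3=0$, and let $0<s<\frac12$. For $i=1,2,3$, put
\[
v_i=s\xi_i-(1+sm(\xi_i))a.
\]
Then $m(v_i)=-1$ and $M(v_i)\leq0$, so $v_i\in S_X$. By \eqref{eq:maxmin}, we have $f(v_i)=(w_i,\|w_i\|-1)$ with $\|w_i\|=sr(\xi_i)$. Choose $w_0\in W$ of norm $\frac12$ such that $w_1+w_2+w_3$ is a non-positive multiple of $w_0$, and choose $b_0\in S_X$ with $f(b_0)=(w_0,\frac12)$. Then $M(b_0)=1$ and $m(b_0)=0$.

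Let $b\in X$ satisfy $\|b-b_0\|\leq\frac18$, and put $x=b+(1-M(b))a$. Then $M(x)=1$ and $\|x-b_0\|\leq\frac14$, so $m(x)\geq-\frac14$ and $x\in S_X$. Write $f(x)=(w,1-\|w\|)$, and choose $\omega\in S_{W^*}$ with $\omega(w)=\|w\|$. Since $\|w-w_0\|\leq\frac14$, we have $\omega(w_0)\geq\|w\|-\frac14\geq0$, and hence $\omega(w_1+w_2+w_3)\leq0$. Further,
\[
\|f(x)-f(v_i)\|=\|w-w_i\|+2-\|w\|-\|w_i\|\geq2-\omega(w_i)-sr(\xi_i).
\]
On the other hand, $M(x-v_i)\geq1$ and $m(x-v_i)\geq-\frac14$, so
\[
\|x-v_i\|=M(x-v_i)=2+sm(\xi_i)+M(b-s\xi_i)-M(b).
\]
Comparing these two quantities, summing over $i$, and using $r+m=c$, we obtain
\begin{equation}\label{eq:defect}
-s\sum_{i=1}^3c(\xi_i)\leq\sum_{i=1}^3\bigl(M(b-s\xi_i)-M(b)\bigr).
\end{equation}

We apply \eqref{eq:defect} to $b=b_0+\alpha\xi_1+\beta\xi_2$, where $(\alpha,\beta)$ is a point of $\mathbb R^2$ at which
\[
M(b_0+\alpha\xi_1+\beta\xi_2)-16(\alpha^2+\beta^2)
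\]
is maximal. Comparison with $(0,0)$ gives
\[
8(|\alpha|+|\beta|)^2\leq16(\alpha^2+\beta^2)\leq|\alpha|+|\beta|,
\]
so indeed $\|b-b_0\|\leq\frac18$. Comparison with the three points $(\alpha-s,\beta)$, $(\alpha,\beta-s)$, and $(\alpha+s,\beta+s)$ shows that the right-hand side of \eqref{eq:defect} is at most $64s^2$. Dividing by $s$ and letting $s\to0$, we get $c(\xi_1)+c(\xi_2)+c(\xi_3)\geq0$. Replacing each $\xi_i$ by $-\xi_i$ gives equality. As $c$ is homogeneous, it is linear.

Put $Z=\ker c$. For $z\in Z$ and $t\in\mathbb R$, we have $\|z+ta\|=r(z)+|t|=\|z\|+|t|$. Thus $X=Z\oplus_1\mathbb R$, with last coordinate $c$. By \eqref{eq:maxmin}, $f$ preserves the last coordinate, so Lemma~\ref{lem:levels} applies. The proof of Theorem~\ref{thm:main} is complete.

\section{A remark on generic norms}
Let $\mathcal N(X)$ be the set of all equivalent norms on a Banach space $X$, with the complete metric $\sup_{x\neq0}|\log(\nu(x)/\nu'(x))|$. We write $S_\nu$ for the unit sphere of $\nu\in\mathcal N(X)$, with the metric given by $\nu$. Marking points of the sphere by small changes of the norm is a familiar way to remove linear isometries; see \cite{Bellenot}. Here we need a mark that non-expansive surjections preserve and that survives small perturbations of the norm. We use a small cap of the sphere of an $\ell_{3/2}$-sum.

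\begin{theorem}\label{thm:generic}
Let $X$ be a non-zero separable Banach space. There is a dense $G_\delta$ set of norms $\nu\in\mathcal N(X)$ for which the only non-expansive mappings of $S_\nu$ onto itself are $\id$ and $-\id$. In particular, $S_\nu$ is plastic for all these norms.
\end{theorem}

\begin{proof}
We may assume that $\dim X\geq2$. For $0\neq x_0\in X$ and $\varepsilon>0$, let $\mathcal G(x_0,\varepsilon)$ be the set of all $\nu\in\mathcal N(X)$ such that every non-expansive surjection of $S_\nu$ sends $x_0/\nu(x_0)$ to within $\varepsilon$ of one of the points $\pm x_0/\nu(x_0)$. It is enough to show that $\mathcal G(x_0,\varepsilon)$ has dense interior. Indeed, let $\nu$ belong to these interiors for all $x_0$ in a countable dense set and all rational $\varepsilon>0$. Then a non-expansive surjection $f$ of $S_\nu$ satisfies $f(x)\in\{x,-x\}$ on a dense set, and hence everywhere. The sign is constant because $S_\nu$ is connected.

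Fix $x_0$, $\varepsilon$, and a norm $|\cdot|\in\mathcal N(X)$. Scale $x_0$ so that $|x_0|=1$, choose a norm-one functional $\varphi$ with $\varphi(x_0)=1$, and put $Px=x-\varphi(x)x_0$. After adding a small multiple of $|Px|$ to the norm, we may assume that, for some $\beta>0$,
\begin{equation}\label{eq:exposed}
|x|\geq|\varphi(x)|+\beta|Px|\qquad\text{for all }x\in X.
\end{equation}
Let $B_0$ be the unit ball of $|\cdot|$, and let $D\subset B_0$ be the unit disc of a Euclidean norm on a two-dimensional subspace. For small $\alpha>0$, put
\[
q(x)=\frac{\bigl(|\varphi(x)|^{3/2}+\alpha|Px|^{3/2}\bigr)^{2/3}}{1-\alpha},\qquad B=\{x\in B_0+\alpha D:q(x)\leq1\}.
\]
Let $\|\cdot\|$ be the norm with unit ball $B$, and let $S$ be its unit sphere. The point $a=(1-\alpha)x_0$ is interior to $B_0$ and $q(a)=1$. Hence $a\in S$, and $\|\cdot\|=q$ in a neighbourhood of $a$.

As $\alpha\to0$, the norm $q$ tends to $|\varphi|$ uniformly on bounded sets. Therefore $\|\cdot\|$ tends to $|\cdot|$ and, by \eqref{eq:exposed}, the set
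\[
R=\{x\in B_0+\alpha D:q(x)\geq1\}
\]
shrinks to $\{\pm x_0\}$. Fix $\alpha$ so small that, in the norm $\|\cdot\|$, every point of $R$ is within $\varepsilon/4$ of $a$ or $-a$, and $\alpha D$ has diameter less than $\varepsilon/4$. We shall prove that $\|\cdot\|$ is an interior point of $\mathcal G(x_0,\varepsilon)$.

First, there is $\gamma>0$ such that
\begin{equation}\label{eq:sharp}
\|a+x\|\leq2-\gamma\|a-x\|^{3/2}\qquad\text{for all }x\in B.
\end{equation}
To see this, let $A$, $\kappa_0$, and $\kappa_1$ be as in Section~2, with $p=3/2$. If $x=ta+Px\in B$ is close to $a$, then $q(Px)^p\leq1-|t|^p$, and so
\[
\|a+x\|^p\leq A(t)\leq2^p-\kappa_0(1-t),\qquad q(a-x)^p\leq A(-t)\leq\kappa_1(1-t).
\]
Since $q$ is equivalent to $\|\cdot\|$, this gives \eqref{eq:sharp} near $a$. For arbitrary $x\in B$, apply it to $a+\lambda(x-a)$ with a fixed small $\lambda>0$. The point $(a+x)/2$ is a convex combination of $a+\frac\lambda2(x-a)$ and $x$, with weight at least $\frac12$ on the former. Thus \eqref{eq:sharp} holds on all of $B$ with a smaller $\gamma$.

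Secondly, there is $C>0$ such that for every $y\in S$ with $\|y\pm a\|\geq\varepsilon/2$ one can find $\xi\in S$ with
\begin{equation}\label{eq:blunt}
\|y+t\xi\|\leq1+Ct^2\qquad\text{for all }t\in\mathbb R.
\end{equation}
Indeed, write $y=b+v$ with $b\in B_0$ and $v\in\alpha D$. The disc $b+\alpha D$ does not meet $R$, so it is contained in $B$. Take $\xi$ in the plane of $D$ and orthogonal to $v$. By Pythagoras' theorem, the distance from $y+t\xi$ to $b+\alpha D$ is at most $Ct^2$, with $C$ independent of $y$.

Now let $t>0$, and let $g\colon S\to S$ be a surjection such that
\begin{equation}\label{eq:almost}
\|g(x)-g(x')\|\leq\|x-x'\|+t^2\qquad\text{for all }x,x'\in S.
\end{equation}
Put $y=g(a)$, and suppose that $\|y\pm a\|\geq\varepsilon/2$. Take $\xi$ as in \eqref{eq:blunt}. A functional norming $y$ must vanish at $\xi$, so $\|y+s\xi\|\geq1$ for all $s$. Hence the unit vector $y'=(y+t\xi)/\|y+t\xi\|$ is within $Ct^2$ of $y+t\xi$, and
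\[
\|y+y'\|\geq2-Ct^2,\qquad\|y-y'\|\geq t-Ct^2.
\]
Choose $x,x'\in S$ with $g(-x)=-y$ and $g(-x')=-y'$. By \eqref{eq:almost}, both $\|a+x\|$ and $\|a+x'\|$ are at least $2-(C+1)t^2$. Using \eqref{eq:sharp}, we arrive at
\[
t-Ct^2\leq\|y-y'\|\leq\|x-x'\|+t^2\leq2\Bigl(\frac{C+1}{\gamma}\Bigr)^{2/3}t^{4/3}+t^2.
\]
Fix $t>0$ so small that this inequality fails and $t^2<\varepsilon$. Then every surjection $g$ satisfying \eqref{eq:almost} sends $a$ to within $\varepsilon/2$ of $a$ or $-a$.

Finally, let $\nu\in\mathcal N(X)$ be so close to $\|\cdot\|$ that the bijection $\pi\colon S\to S_\nu$, $\pi(x)=x/\nu(x)$, changes every distance by at most $t^2/2$. If $f$ is a non-expansive surjection of $S_\nu$, then $g=\pi^{-1}\circ f\circ\pi$ satisfies \eqref{eq:almost}. Therefore $f$ sends $\pi(a)=x_0/\nu(x_0)$ to within $\varepsilon$ of $\pi(a)$ or $-\pi(a)$. Thus $\nu\in\mathcal G(x_0,\varepsilon)$, as required.
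\end{proof}

\begin{thebibliography}{99}

\bibitem{Bellenot}
S.~F. Bellenot, \emph{Banach spaces with trivial isometries}, Israel J. Math. \textbf{56} (1986), 89--96.

\bibitem{CKOW}
B.~Cascales, V.~Kadets, J.~Orihuela, and E.~J. Wingler, \emph{Plasticity of the unit ball of a strictly convex Banach space}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM \textbf{110} (2016), 723--727.

\bibitem{CS}
M.~J. Colbrook and S.~Sadeghi, \emph{A separable Banach space with a nonplastic unit ball}, preprint (2026), arXiv:2612.12098.

\bibitem{Ding}
G.~Ding, \emph{The 1-Lipschitz mapping between the unit spheres of two Hilbert spaces can be extended to a real linear isometry of the whole space}, Sci. China Ser. A \textbf{45} (2002), 479--483.

\bibitem{HL}
R.~Haller and N.~Leo, \emph{Plasticity of the unit ball of the real Banach space $\ell_\infty$}, preprint (2026), arXiv:2607.04892.

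\bibitem{Ishikawa}
S.~Ishikawa, \emph{Fixed points and iteration of a nonexpansive mapping in a Banach space}, Proc. Amer. Math. Soc. \textbf{59} (1976), 65--71.

\bibitem{Kurik}
K.~A. Kurik, \emph{Non-expansive maps between unit balls that send the sphere onto the sphere are linear isometries}, preprint (2026), arXiv:2610.28111.

\bibitem{LZ}
M.~Levchenko and O.~Zavarzina, \emph{On the plasticity of the unit spheres of $\ell_1$, $\ell_\infty$, $c$, and Hilbert spaces}, preprint (2026), arXiv:2605.06622.

\bibitem{NPW}
S.~A. Naimpally, Z.~Piotrowski, and E.~J. Wingler, \emph{Plasticity in metric spaces}, J. Math. Anal. Appl. \textbf{313} (2006), 38--48.

\bibitem{Tingley}
OpenAI, \emph{A positive solution to Tingley's problem}, preprint (2026), available at \url{https://github.com/openai/math}.

\bibitem{Schoenberg}
I.~J. Schoenberg, \emph{A remark on M.~M. Day's characterization of inner-product spaces and a conjecture of L.~M. Blumenthal}, Proc. Amer. Math. Soc. \textbf{3} (1952), 961--964.

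\bibitem{Tan}
D.-N. Tan, \emph{Nonexpansive mappings on the unit spheres of some Banach spaces}, Bull. Aust. Math. Soc. \textbf{80} (2009), 139--146.

\bibitem{Zav}
O.~Zavarzina, \emph{Plasticity of the unit sphere of the space $c_0$}, preprint (2026), arXiv:2610.27855.

\end{thebibliography}
\end{document}
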